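\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\begin{document}
\title{A short proof of Ces\`aro convergence for cellular automata with
equicontinuity points.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blanchard and Tisseur showed that, on any subshift, the images of a
shift--ergodic measure under a cellular automaton converge in Ces\`aro mean
when almost every point is an equicontinuity point, and they gave a formula for
the limit. We give a short proof of this theorem. By the pigeonhole principle,
each coordinate of a shift--recurrent equicontinuity point is ultimately
periodic in time; the convergence and the formula then follow by dominated
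convergence. Ergodicity is needed only for the formula.
\end{abstract}

\section{Introduction.}

A natural way to obtain an invariant measure for a cellular automaton (CA) is to
average the successive images of a shift--invariant measure. In general these
averages have limit points but no limit. Blanchard and Tisseur
\cite[Theorem 3.1]{BT} proved that they do converge when the initial measure is
ergodic and carried by the equicontinuity points, and they expressed the limit by
means of blocking words. In this article we give a simpler proof of their
theorem, formula included.

Equicontinuity points of CA were studied by Gilman \cite{Gi87} and K\r{u}rka
\cite{Ku}. Gilman \cite{Gi88} showed that, on the full shift, a wide enough
column that appears twice in a space--time diagram is ultimately periodic. The
proof, given in detail in \cite[Proposition 2]{Ti}, splices configurations
repeatedly until a shift--periodic point is obtained.

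The earlier proofs of Ces\`aro convergence known to us have three steps. They
compare the given configuration with a shift--periodic one; they restrict the
measure to a large set on which periods and preperiods are bounded; and they
remove the restriction by exchanging two limits. This is the method of \cite{BT}.
Tisseur \cite{Ti} extended it to Gilman's $\mu$--equicontinuous automata on the
full shift, and Sablik and Sep\'ulveda \cite{SS} to averages along polynomial
times. The closest work is that of Garc\'{\i}a-Ramos \cite{GR}, who proved
convergence whenever almost every point has ultimately periodic columns. On
subshifts of finite type he checks this hypothesis with Poincar\'e's recurrence
theorem and Gilman's periodic point; for the measures of \cite{BT} on a general
subshift he refers to \cite{BT}.

We keep the plan of these papers, periodicity first and averaging afterwards, but
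our proof of convergence needs none of the three steps, and it uses no blocking
words. A recurrent equicontinuity point repeats its own central column, and the
finite word that stretches from this column to its copy determines its own
successor. This takes place inside the given subshift, which need not contain any
periodic point. Time averages are then taken at each point before integrating, so
no bound on the periods is required. The ingredients are classical: recurrence
for the shift is used as in \cite{GR}, the counting of words between two known
columns appears in \cite[proof of Proposition 3]{Ti} and in \cite{To}, and
integrating pointwise averages is a standard device of ergodic theory.

Section 2 fixes the vocabulary. In Section 3 we prove periodicity of the columns,
then convergence (Theorem \ref{conv}), then the formula (Theorem \ref{form});
together these two theorems contain the theorem of Blanchard and Tisseur. We use
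no result from the papers discussed above. A few remarks, an example and a
question close the article.

\section{Definitions and background.}

\subsection{Subshifts, measures, cellular automata.}

Let $A$ be a finite alphabet, and let $\sigma$ be the shift of $A^\ZZ$, given by
$\sigma(x)_j=x_{j+1}$. Throughout, $X$ is an arbitrary subshift, that is, a
closed subset of $A^\ZZ$ with $\sigma(X)=X$. We write $x(a,b)$ for the word
$x_a\ldots x_b$, and $[u]_t$ for the cylinder
$\{x\in X: x(t,t+|u|-1)=u\}$.

A cellular automaton $(X,F)$ is a continuous map $F\colon X\to X$ that commutes
with $\sigma$. By the Curtis--Hedlund--Lyndon theorem \cite{He} it has a radius
$r$: the letter $F(x)_j$ is a function of the word $x(j-r,j+r)$.

All measures are Borel probability measures on $X$. A sequence of measures
converges vaguely (that is, on continuous functions) to a measure if and only if
it converges on every cylinder. The Ces\`aro means of $\mu$ under $F$ are
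$$\mu_n=\frac1n\sum_{i=0}^{n-1}\mu\circ F^{-i}.$$
A point $x$ is \emph{recurrent} if each of its neighbourhoods contains
$\sigma^q(x)$ for some $q\ge1$. Poincar\'e's theorem says that almost every point
is recurrent for any $\sigma$--invariant measure.

A sequence $(S_n)$ is \emph{ultimately periodic}, with period $p\ge 1$ and
preperiod $p'$, if $S_{n+p}=S_n$ for all $n\ge p'$; neither integer has to be
minimal. We say that \emph{each term determines the next} if $S_n=S_{n'}$ implies
$S_{n+1}=S_{n'+1}$. The pigeonhole principle gives:
\begin{itemize}
\item[(P)] if $(S_n)_{n\ge n_0}$ takes at most $N$ values and each term
determines the next, then it has period $N!$ and preperiod $n_0+N$.
\end{itemize}

\subsection{Equicontinuity points and blocking words.}

\begin{defi}
The \emph{$k$--column} of $x\in X$ is the sequence of words
$(F^n(x)(-k,k))_{n\ge0}$. The point $x$ is an \emph{equicontinuity point} if for
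every $k$ all the points in some neighbourhood of $x$ have the same $k$--column.
A measure is \emph{equicontinuous} for $(X,F)$ if almost every point is an
equicontinuity point.
\end{defi}

The next notion is used only for the formula.

\begin{defi}
A word $B$ of length $2l+1$ is \emph{blocking} if there are an integer $s\ge 0$
with $2s+1\ge r$ and words $v_1,v_2,\ldots$ such that $F^n(x)(-s,s)=v_n$ for all
$x\in[B]_{-l}$ and $n\ge1$.
\end{defi}

If $x$ is an equicontinuity point, then $x(-l,l)$ is blocking for large $l$, with
$s=r$. As there are only countably many words, a $\sigma$--invariant
equicontinuous measure $\mu$ satisfies $\mu([B]_0)>0$ for some blocking word $B$.

\section{Results.}

\subsection{Ultimately periodic columns.}

For the full shift the following statement is Gilman's \cite{Gi88}.

\begin{lem}\label{twice}
Let $k\ge r$ and $q\ge1$. If $x$ and $\sigma^q(x)$ have the same $k$--column,
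then this column is ultimately periodic.
\end{lem}

\begin{proof}
Put $w_n=F^n(x)(-k,q+k)$. The hypothesis says that $F^n(x)_j=F^n(x)_{j+q}$ for
$|j|\le k$. In other words each word $w_n$ has period $q$, so it is determined by
its subword $F^n(x)(0,q)$. Since $k\ge r$, the word $w_n$ determines
$F^{n+1}(x)(0,q)$, and therefore $w_{n+1}$. By (P) the sequence $(w_n)$ is
ultimately periodic, and so is the $k$--column, which consists of prefixes of the
words $w_n$.
\end{proof}

\begin{pro}\label{per}
All the columns of a recurrent equicontinuity point are ultimately periodic.
\end{pro}

\begin{proof}
It is enough to treat $k\ge r$. The $k$--column is constant on a neighbourhood of
the point $x$, and this neighbourhood contains $\sigma^q(x)$ for some $q\ge 1$.
Apply Lemma \ref{twice}.
\end{proof}

\subsection{Ces\`aro mean convergence of measures.}

\begin{thm}\label{conv}
Let $(X,F)$ be a cellular automaton and let $\mu$ be a $\sigma$--invariant
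equicontinuous measure. Then $(\mu_n)$ converges vaguely to a measure $\mu_c$
that is invariant under $F$ and $\sigma$. For every cylinder $C$ the frequency
$$\varphi_C(x)=\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\one_C(F^i(x))$$
exists $\mu$--almost everywhere, and $\mu_c(C)=\int\varphi_C\,d\mu$.
\end{thm}

\begin{proof}
Almost every $x$ is a recurrent equicontinuity point. For such an $x$ the
sequence $(\one_C(F^i(x)))_i$ is ultimately periodic by Proposition \ref{per}, so
$\varphi_C(x)$ exists. By dominated convergence,
$$\mu_n(C)=\int\frac1n\sum_{i=0}^{n-1}\one_C\circ F^i\,d\mu
\ \longrightarrow\ \int\varphi_C\,d\mu .$$
Hence $(\mu_n)$ converges vaguely. The limit is $\sigma$--invariant because every
$\mu_n$ is. It is $F$--invariant because $F^{-1}(C)$ is clopen and
$|\mu_n(F^{-1}(C))-\mu_n(C)|\le 1/n$.
\end{proof}

\subsection{The formula for the measure $\mu_c$.}

Let $\mu$ be as in Theorem \ref{conv}, and fix any blocking word $B$ with
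$\mu([B]_0)>0$. The formula of \cite{BT} involves the following sets and
integers.

\begin{defi}
For $k,m\ge0$, let $R(k,m)$ be the set of points $x\in X$ such that $B$ occurs
both in $x(-k-m,-k)$ and in $x(k,k+m)$. Let $p(k,m)$ and $p'(k,m)$ be any period
and any preperiod common to the $k$--columns of all the points of $R(k,m)$.
\end{defi}

\begin{lem}\label{exist}
Such integers $p(k,m)$ and $p'(k,m)$ exist.
\end{lem}

\begin{proof}
Let $l$, $s$ and $(v_n)$ be as in the definition of a blocking word. The cylinder
$[B]_{-l}$ has positive measure, so it contains a recurrent equicontinuity point.
By Proposition \ref{per}, $(v_n)$ has a period $h$ and a preperiod $h'\ge1$.

Let $x\in R(k,m)$, let $a\in[-k-m,-k]$ and $b\in[k,k+m]$ be centres of
occurrences of $B$ in $x$, and put $w_n=F^n(x)(a-s,b+s)$. The word $w_{n+1}$
begins and ends with $v_{n+1}$, and its other letters are determined by $w_n$
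because $2s+1\ge r$. So for $n\ge h'$ each pair $(w_n,\,n\bmod h)$ determines the
next. These pairs take at most $N=h\,|A|^{2(k+m+s)+1}$ values. By (P) the
$k$--column of $x$ has period $N!$ and preperiod $h'+N$, and these do not depend
on $x$.
\end{proof}

\begin{thm}\label{form}
Suppose moreover that $\mu$ is $\sigma$--ergodic. Then for every $k\ge0$ and
every cylinder $C=[u]_t$,
$$\mu_c(C)=\lim_{m\to\infty}\frac1{p(k,m)}\sum_{i=0}^{p(k,m)-1}
\mu\left(R(k,m)\cap F^{-(i+p'(k,m))}(C)\right).$$
\end{thm}

\begin{proof}
The $m$th term on the right is the integral of the function
$$\psi_m=\one_{R(k,m)}\cdot\frac1{p(k,m)}\sum_{i=0}^{p(k,m)-1}
\one_C\circ F^{i+p'(k,m)},\qquad 0\le\psi_m\le1 .$$
By ergodicity, almost every $x$ contains infinitely many occurrences of $B$ on
each side of the origin. For such an $x$ and all large $m$, the set $R(k,m)$
contains $x$ and the points $\sigma^j(x)$, $t\le j<t+|u|$. The sequence
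$(\one_C(F^i(x)))_i$ then has period $p(k,m)$ and preperiod $p'(k,m)$, so
$\psi_m(x)=\varphi_C(x)$. By dominated convergence,
$\int\psi_m\,d\mu\to\int\varphi_C\,d\mu=\mu_c(C)$.
\end{proof}

In \cite{BT} the formula is stated for $C=[u]_0$ and derived for $C=[u]_{-k}$
with $|u|=2k+1$. Theorem \ref{form} covers both cases, so the proof of their
theorem is complete.

\bigskip
\noindent{\bf Remarks}

1. When $C=[u]_{-k}$ and $|u|=2k+1$, one has $\psi_m=\varphi_C$ on $R(k,m)$. The
$m$th term of the formula is then $\int_{R(k,m)}\varphi_C\,d\mu$. Hence it is
non--decreasing in $m$, which is Lemma 3.2 of \cite{BT}, and it differs from
$\mu_c(C)$ by at most $1-\mu(R(k,m))$.

2. Let $O_k(x)$ be the set of points with the same $k$--column as $x$. Theorem
\ref{conv} remains true for any $\sigma$--invariant $\mu$ such that, for almost
every $x$, one has $\mu(O_k(x))>0$ for all $k$. Indeed, by invariance $O_k(x)$
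meets $\sigma^{-q}(O_k(x))$ for some $q\ge 1$, and for $k\ge r$ Lemma \ref{twice}
applies to any point of the intersection. This covers Gilman's
$\mu$--equicontinuous automata on every subshift; full shifts and subshifts of
finite type were treated in \cite{Ti} and \cite{GR}.

\bigskip
\noindent{\bf Example}

Shift invariance cannot be dropped from Theorem \ref{conv}, nor recurrence from
Proposition \ref{per} (a similar example appears in \cite{GR}). Choose
$x\in\{0,1,2\}^\ZZ$ such that $x_j=2$ exactly when $j=0$, and such that the letter
$1$ has no frequency in $x_1x_2\ldots$ Let $X$ be the orbit closure of $x$ and let
$F=\sigma$. Then $[2]_0=\{x\}$, so $x$ is isolated and is an equicontinuity
point. Yet the Ces\`aro means of the Dirac mass at $x$ do not converge on
$[1]_0$.

\bigskip
\noindent{\bf Question}

Lemma \ref{twice} relies on the fact that two columns enclose a finite region,
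which is special to dimension one. Does Theorem \ref{conv} hold on every subshift
of $A^{\ZZ^d}$ for $d\ge2$? By \cite{GR} it does when the shift--periodic points
are dense.

\end{document}
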